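# Central factors and a reduction theorem for the modular isomorphism problem in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p$ odd, we solve the modular isomorphism problem over $\mathbb F_p$ for all finite $p$-groups in which every subgroup with cyclic commutator subgroup has class at most $2$. More precisely, a counterexample must have a normal subgroup with a $2$-generated central factor of class at least $3$ whose commutator subgroup is cyclic. Applications include all groups of order $p^6$ and all wreath products of a group of class $2$ with an arbitrary finite $p$-group.

## Introduction

The *modular isomorphism problem* is the question whether, for finite $p$-groups $G$ and $H$,
$$\mathbb F_pG\cong\mathbb F_pH\ \Longrightarrow\ G\cong H.$$
For $p=2$ the answer is negative [GLMdR22]. For odd $p$ the problem is open. Positive answers are known for metacyclic groups [Bag88, San96], groups of order at most $p^5$ [SS96], and groups of class $2$ with elementary abelian commutator subgroup [San89] or cyclic center [GLM24]; see also the survey [Mar22]. Recently, Tuzzolo [Tuz26] treated the groups of exponent $p$ and class less than $p$. He also showed that a counterexample of odd order has class at least $p-1$, a commutator subgroup of exponent at least $p^2$, or an element of order $p^3$. The structural reductions in [MSS21, Gar22, Sak26] remove direct factors.

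The groups in [GLMdR22] are $2$-generated of class $3$ with cyclic commutator subgroup. We prove that a counterexample of odd order must contain a group of the same kind.

**Theorem A.** *Let $p$ be odd and let $G$ and $H$ be finite $p$-groups. Assume that every subgroup of $G$ with cyclic commutator subgroup has class at most $2$. Then $\mathbb F_pG\cong\mathbb F_pH$ implies $G\cong H$.*

This follows from a stronger statement, in which the subgroup must also occupy a very special position.

**Theorem B.** *Let $p$ be odd and let $G$ and $H$ be non-isomorphic finite $p$-groups with $\mathbb F_pG\cong\mathbb F_pH$. Let $E$ be maximal among the elementary abelian normal subgroups of $G$. Then there are subgroups $P\le K$ of $G$ such that*

1. *$K$ is normal in $G$ and $E\le K\le C_G(E)$;*
2. *$K=P\,C_K(P)$;*
3. *$P$ is $2$-generated of class at least $3$ and has cyclic commutator subgroup.*

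Neither theorem bounds the order, exponent or class of $G$. They do not settle the problem for odd primes: the groups satisfying (1)–(3) remain, and we work over the prime field.

Section 1 contains preliminaries. In Section 2 we show that the ideal attached to $E$ also comes from a normal subgroup of $H$. In Section 3 we construct a grading of a quotient algebra in which both groups are homogeneous; $K$ is the part of $G$ of trivial degree. Section 4 is group-theoretic and describes $K$. In Section 5 we recover $G$ from the graded algebra when $K$ has class at most $2$ and $G/K$ is arbitrary. Section 6 proves the theorems and gives applications.

Several tools are borrowed. Lemma 2.2 adapts Benson's induction argument for modules supported on a line [Ben94], and Lemma 3.2 is a conjugacy argument for toral derivations. The logarithm of a group ring is used as in the work of Oliver and Taylor [Oli88], and Section 5 follows the pattern of Witt theory for hermitian forms [QSS79].

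## 1. Preliminaries and notation

Throughout, $p$ is odd, $k=\overline{\mathbb F}_p$, and $W$ is the ring of Witt vectors of $k$.

### 1.1. Groups

We write $[x,y]=x^{-1}y^{-1}xy$. The symbols $Z$, $\Phi$, $\gamma_i$, $\Omega_i$ and $\mho_i$ have their usual meanings. A finite $p$-group $K$ is *$p$-central* if $\Omega_1(K)\le Z(K)$. We use the following theorem of Alperin [Hup67, III.12.1].

**Lemma 1.1.** *If $E$ is maximal among the elementary abelian normal subgroups of a finite $p$-group $G$, then $\Omega_1(C_G(E))=E$.*

**Lemma 1.2.** *Let $K$ be $p$-central, let $i\ge1$, and put $\Omega_i=\Omega_i(K)$.*

1. *The group $\Omega_i/\Omega_{i-1}$ is elementary abelian and central in $K/\Omega_{i-1}$.*
2. *Taking $p$-th powers gives an injective homomorphism $\Omega_{i+1}/\Omega_i\to\Omega_i/\Omega_{i-1}$.*
3. *If $[x,y]\in\Omega_i$ and $q=p^{i-1}$, then $[x^q,y]=[x,y]^q=[x,y^q]$.*
4. *For non-central $g\in K$ there is $x\in K$ with $1\ne[g,x]\in\Omega_1$.*

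*Proof.* By a lemma of Thompson [Hup67, III.12.2], the group $K/\Omega_1$ is $p$-central. This gives (1) by induction. It also reduces (2) to $i=1$, where it holds because $\Omega_2$ has central commutator subgroup of exponent at most $p$.

If $c=[x,y]\in\Omega_2$, then $[x^p,y]=c^p[c,x]^{\binom p2}=c^p$. Apply this in $K/\Omega_{i-2}$ and use (2) and induction to obtain (3). Part (4) follows from (2) and (3). ∎

### 1.2. Group algebras

We denote augmentation maps by $\varepsilon$ and augmentation ideals by $\Delta$. Whenever an elementary abelian normal subgroup $E$ of $G$ is specified, $J$ is the ideal generated by the $e-1$ with $e\in E$. The quotient $kG/J^n$ is the direct sum of the images of the spaces $kEg$.

For $n\le3$, the algebra $kE/\Delta(kE)^n$ is a polynomial ring truncated in degree $n$. Hence, for $1\ne e\in E$ and $a\in kE$,
$$(e-1)a\in J^n\ \Longrightarrow\ a\in J^{n-1}\qquad(n\le3).\tag{1.1}$$
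The algebra $kG/J^2$ contains $G$ and has dimension $|G:E|(1+\log_p|E|)$.

**Lemma 1.3.** *If $K$ is $p$-central and $E=\Omega_1(K)$, then every central element of $kK/J^3$ lies in $kZ(K)+J^2$. The same holds over any extension of $k$.*

*Proof.* Let $g$ be non-central. By Lemma 1.2(4), some conjugation acts on $kEg$ as multiplication by a non-trivial element of $E$. Apply (1.1). ∎

### 1.3. Logarithms

Let $L$ be a finite abelian $p$-group with an elementary abelian subgroup $E$. Let $\mathfrak a$ be the kernel of $WL\to kL/J^2$. It is generated by
$$\mathcal J=\{p\}\cup\{(e-1)(e'-1)\mid e,e'\in E\}.$$
Define a $W$-derivation $d\colon WL\to WL\otimes_{\mathbb Z}L$ by $dg=g\otimes g$. The logarithm converges on $1+\operatorname{rad}(WL)$, with values in $W[1/p]L$.

**Lemma 1.4.** *For $j\in\mathcal J$ and $n\ge2$, one has $j^n/n\in j\operatorname{rad}(WE)$. Moreover, $\log(1+\mathfrak a)=\mathfrak a$, and $w^{-1}dw=d(\log w)$ for $w\in1+\mathfrak a$.*

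*Proof.* We prove the first assertion together with $d(j^n/n)=j^{n-1}dj$. Both are clear for $j=p$. Let $j=xy$ with $x=e-1$ and $y=e'-1$. Since $x^p\in pxWE$, we have $x^n=nx_n$ with $x_n\in xWE$, and likewise $y^n=ny_n$. Thus $j^n/n=nx_ny_n$ lies in $pjWE$ if $p\mid n$. Otherwise it lies in $j^2WE$. Furthermore,
$$d(nx_ny_n)=x_n\,d(y^n)+y_n\,d(x^n)=j^{n-1}dj.$$

Every element of $1+\mathfrak a$ is a product of elements $1+ja$ with $j\in\mathcal J$. For these, the logarithmic series can now be differentiated termwise, and $\log(1+ja)\equiv ja$ modulo $ja\operatorname{rad}(WL)$. Surjectivity follows by successive approximation. ∎

Let $U(L,E)$ be the group of units of augmentation $1$ in $kL/J^2$. The *linear part* of such a unit $u$ is the image of $u-1$ in $\Delta(kL)/\Delta(kL)^2=k\otimes L$. Lift $u$ to $\tilde u\in WL$, and let $\rho(u)\in W\otimes L$ be the coefficient of the identity in $\tilde u^{-1}d\tilde u$. This coefficient vanishes on the image of $d$, so $\rho$ is well defined by Lemma 1.4. Fix a $\mathbb Z_p$-linear map $\tau\colon W\to\mathbb Z_p$ with $\tau(1)=1$, and put $r=(\tau\otimes1)\rho$.

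**Lemma 1.5.** *The map $r\colon U(L,E)\to L$ has the following properties.*

1. *It is a homomorphism, restricts to the identity on $L$, and commutes with all automorphisms of $L$ preserving $E$.*
2. *Suppose $L^{p^m}=1$ and $\Omega_{m-1}(L)\le T\le L$. If the linear part of $u$ maps to $1\otimes g$ in $k\otimes(L/T)$, then $r(u)\equiv g$ modulo $T$.*
3. *Let $\pi\colon L\to\Pi$ be an epimorphism and $\alpha,\beta\colon\Pi\to\ker\pi$ homomorphisms. Suppose that the automorphisms $x\colon g\mapsto g\,\alpha(\pi g)$ and $y\colon g\mapsto g\,\beta(\pi g)$ preserve $E$. If $x(u)/u=y(v)/v$, then $\alpha(r(\pi u))=\beta(r(\pi v))$, where $r$ is computed in $U(\Pi,\pi E)$.*

*Proof.* Part (1) follows from the definition.

For (2), lift $u$ to $kL$ and write its linear part as $\sum c_i\otimes g_i$. Put $q=p^{m-1}$. The group $E_0=L^q$ is elementary abelian, $u^q\in kE_0$, and
$$u^q\equiv\prod_i\bigl(1+c_i^q(g_i^q-1)\bigr)\pmod{\Delta(kE_0)^2}.$$
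By Lemma 1.4, the map $\rho$ kills $1+\Delta(kE_0)^2$. For $e\in E_0$, expanding $(1+c(e-1))^{-1}=(1-c+ce)^{p-1}$ gives $\rho(1+c(e-1))=c^p\otimes e$. So $\rho(u)$ has image $\sum c_i^{p^m}\otimes g_i$ in $k\otimes(L/\Omega_{m-1}(L))$. This proves (2).

For (3), the element $w=x(\tilde u)\tilde u^{-1}y(\tilde v)^{-1}\tilde v$ lies in $1+\mathfrak a$. The sum of the coefficients of the elements of $\ker\pi$ in $w^{-1}dw$ is $\alpha\rho(\pi u)-\beta\rho(\pi v)$. On the other hand,
$$\log w=(x-1)\log\tilde u-(y-1)\log\tilde v$$
has zero coefficients on $\ker\pi$, which $x$ and $y$ fix pointwise. The same is then true of $w^{-1}dw=d(\log w)$. ∎

## 2. A canonical ideal

In this section and the next, we identify $\mathbb F_pG$ with $\mathbb F_pH$. Fix $E$ as in Lemma 1.1 and put $C=C_G(E)$.

**Theorem 2.1.** *There is a maximal elementary abelian subgroup $E_H$ of $H$ which is normal and satisfies $\Delta(kE_H)kH=J$. Put $C_H=C_H(E_H)$. For some field $F\supseteq k$ and some unit $m\in FG$,*
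$$m(FC_H)m^{-1}+FJ^2=FC+FJ^2.$$

Let $F$ be algebraically closed of infinite transcendence degree over $k$. We use the following facts about cohomology varieties $\mathcal V_G$ over $F$; see [Ben91, Chapter 5].

- By Quillen's theorem, the minimal primes of $H^*(G,\mathbb F_p)$ correspond to the conjugacy classes of maximal elementary abelian subgroups. The prime $\mathfrak p_E$ is the kernel of restriction to $E$ modulo nilpotents, and its variety has dimension equal to the rank of $E$. For $p$-central $K$, the map $\mathcal V_{\Omega_1(K)}\to\mathcal V_K$ is bijective.
- Restriction and induction of modules correspond to inverse image and image of their varieties. A module is projective exactly when its variety is zero.
- By Carlson's theorem, a decomposition of the variety of a module into two closed cones meeting only in zero gives a corresponding direct decomposition of the module.

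Call $\eta\in FG$ *generic for a prime $\mathfrak p$* if $\eta^p=0$, the algebra $FG$ is free over $F[\eta]\cong F[t]/(t^p)$, and $\mathfrak p$ is the kernel of $H^*(G,\mathbb F_p)\to\operatorname{Ext}^*_{F[\eta]}(F,F)$ modulo nilpotents. This notion depends only on the algebra $\mathbb F_pG$. If $e_1,\dots,e_n$ is a basis of $E$ and the $a_i\in F$ are algebraically independent, then $\sum a_i(e_i-1)$ is generic for $\mathfrak p_E$.

**Lemma 2.2.** *Let $E$ be any maximal elementary abelian subgroup of $G$, not necessarily normal, and let $C=C_G(E)$. An element $\eta$ generic for $\mathfrak p_E$ is conjugate to some $\eta_0\in FC$ such that all Jordan blocks of $\operatorname{ad}\eta_0$ on $F[G\setminus C]$ have size $p$.*

*Proof.* Put $\Sigma=\langle1+\eta\rangle$, and regard $M=FG$ as a $(\Sigma\times G)$-module by left and right multiplication. It is induced from the regular $F\Sigma$-bimodule along a flat map, so $\operatorname{Ext}^*(M,F)\cong H^*(\Sigma,F)$. Its variety is therefore a line $\ell$, which up to sign is the graph of $\mathcal V_\Sigma\to\mathcal V_G$.

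Lift $\ell$ to a line $\ell_0\subseteq\mathcal V_{\Sigma\times C}$. By genericity, its projection $\lambda\subseteq\mathcal V_C=\mathcal V_E$ lies in no proper $\mathbb F_p$-rational subspace. We claim:

> $(*)$ If $g\notin C$, no non-zero point of $\mathcal V_{C\cap{}^gC}$ maps both into $\lambda$ and into ${}^g\lambda$.

Indeed, $\Omega_1(C\cap{}^gC)=E\cap{}^gE$, so such a point forces $E={}^gE$ and $\lambda={}^g\lambda$. The $p$-element $g$ then fixes $\lambda$ pointwise. Its fixed space is rational, so $g$ centralizes $E$.

Write $M|_{\Sigma\times C}=M_0\oplus M_1$, where $M_0$ has variety $\ell_0$ and no projective summand, and the variety of $M_1$ does not contain $\ell_0$. Consider the cone of $\operatorname{Ind}M_0\to M$ in the stable category. Its variety lies in $\ell$. By Mackey's formula and $(*)$, the variety of its restriction to $\Sigma\times C$ does not contain $\ell_0$. Thus the cone is projective.

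The module $M$ is indecomposable and not projective, so Green's indecomposability theorem gives $\operatorname{Ind}M_0\cong M$. Hence $M_0$ corresponds to a $\Sigma$-stable submodule $mFC$ with $m$ a unit. We take $\eta_0=m^{-1}\eta m$.

Now let $\Sigma$ act through $\eta_0$. For $g\notin C$, the $(\Sigma\times\Sigma\times(C\cap{}^gC))$-module $FC\otimes gFC$ has zero variety by $(*)$. Its coinvariants under the last factor form the module $F[CgC]$, which is therefore free over $\Sigma\times\Sigma$. This gives the assertion on Jordan blocks. ∎

*Proof of Theorem 2.1.* Choose a maximal elementary abelian subgroup $E_H\le H$ with $\mathfrak p_{E_H}=\mathfrak p_E$. Then $|E_H|=|E|$. Let $\eta=\sum a_i(e_i-1)\in FE_H$ be generic as above, and let $\nu$ count the Jordan blocks of $\operatorname{ad}\eta$ of size less than $p$.

The space $FC_H$ is a direct summand on which $\operatorname{ad}\eta$ vanishes, so $|C_H|\le\nu$. Lemma 2.2 gives $\nu\le|C|$. Interchanging $G$ and $H$, we obtain $|C_H|=\nu=|C|$. Hence $\eta_0$ is central in $FC$.

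The non-central class sums of $C$ span an ideal of $Z(FC)$ complementary to $FZ(C)$, and they lie in $J^2$ by Lemma 1.3. The component of $\eta_0$ in $FZ(C)$ therefore has zero $p$-th power. So it lies in $FJ$; compare [MSS21, Section 2]. It follows that $\eta\in FJ$.

Since $J$ is defined over $\mathbb F_p$, every $e_i-1$ lies in $J$. Comparing codimensions shows that the normal closure of $E_H$ has order at most $|E|$. Thus $E_H$ is normal and $\Delta(kE_H)kH=J$.

By Lemma 2.2, the centralizer of $\eta_0$ lies in
$$FC+(\operatorname{ad}\eta_0)^{p-1}(FG)\subseteq FC+FJ^2.$$
It contains a conjugate of $FC_H$. Equality modulo $FJ^2$ follows by dimension. ∎

## 3. Common gradings

For a $p$-central group $K$ with $\Omega_1(K)=E$, put
$$R(K)=\{d\in\mho_1(K)\mid[d,K]\le E\}.$$
This characteristic subgroup is abelian, because its elements commute with all $p$-th powers. Call $g\in K$ *thin* if $\langle[g,d],[g,x]\rangle$ is cyclic whenever $d\in R(K)$, $x\in C_K(d)$ and $[g,x]\in E$. Central elements are thin, and the thin elements form a characteristic union of cosets of $E$.

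Put $A=kG/J^3=kH/J^3$, with radical $I$. Call an automorphism of $A$ *admissible* if it is a product of inner automorphisms and automorphisms acting trivially on $A/J$ and $J/J^2$. We shall repeatedly replace $H$ by its image under an admissible automorphism. This preserves two consequences of Theorem 2.1:

**(3.1)** One has $\Delta(kC)A=\Delta(kC_H)A$.

**(3.2)** The images of $\Delta(FE)FC$ and $\Delta(FE_H)FC_H$ in $F\otimes J/J^2$ are conjugate by a unit of $F\otimes A$.

A normal subgroup $K\supseteq E$ of $G$ defines a grading of $A$ by $Q=G/K$. We say that $H$ is *adapted to $K$* if its elements are homogeneous and $E_H$ has trivial degree. The degree is then an epimorphism $H\to Q$, whose kernel we call $K_H$.

**Theorem 3.1.** *After an admissible automorphism, $H$ is adapted to a subgroup $K\le C$ generated by its thin elements, and $K_H\le C_H$.*

Assume that $H$ is adapted to some $K$, and let $B=A_1$ be the identity component. Let $\mathfrak d$ consist of the linear maps $D\colon A\to A$ which preserve $J$ and each $A_q$ and satisfy
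$$D(xy)=D(x)y+xD(y)+c(q,q')xy\qquad(x\in A_q,\ y\in A_{q'})$$
for some scalars with $c(1,q)=c(q,1)=0$. This is a restricted Lie algebra. A derivation in $\mathfrak d$ is *small* if it maps $J^i$ into $J^{i+1}$ for all $i\ge0$. The small derivations and $\operatorname{ad}B$ span a restricted ideal $\mathfrak u$, and $\varepsilon\circ\mathfrak u=0$.

For $D\in\mathfrak d$, the map $D_G\colon g\mapsto\varepsilon(Dg)g$ lies in $\mathfrak d$, is $kE$-linear, and has the same scalars $c$ as $D$. Thus $D-D_G$ is a derivation. Call $D$ *$G$-diagonal* if $D=D_G$. We use the same notation for $H$.

Let $K_1$ be normal in $G$, with $E\le K_1\le K$ and $|K:K_1|=p$. Choose $\chi\colon K\to\mathbb F_p$ with kernel $K_1$. For $x\in K$ and $t$ in a transversal of $K$ containing $1$, define $D(xt)=\chi(x)xt$. Then $D$ is $G$-diagonal and $D^p=D$. Its eigenspaces on the $A_q$ are the components of the $G/K_1$-grading.

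**Lemma 3.2.** *Suppose that $D(E_H)\subseteq I^2$ and that $[D,D']\in\mathfrak u$ for every $H$-diagonal $D'$. After an admissible automorphism, $H$ is adapted to $K_1$.*

*Proof.* Put $\delta=D-D_H$, so that $\varepsilon\delta=0$. For $\psi\in\operatorname{Hom}(H/E_H,k)$, let $D_\psi(h)=\psi(h)h$. Then $\varepsilon D_\psi\delta=\varepsilon[D_\psi,D]=0$. Hence $\delta(A)\subseteq I^2+J$. Also $\delta(E_H)=D(E_H)\subseteq I^2$, so $\delta(J)\subseteq I^2$. Thus $\delta^2(I)\subseteq I^2$, and $\delta$ is nilpotent.

The elements $D_H$ and $\delta$ commute modulo $\mathfrak u$. So $D=D^{p^n}\equiv D_H^{p^n}$ modulo $\mathfrak u$ for all large $n$. Applying $\varepsilon$ shows that the eigenvalues of $D_H$ lie in $\mathbb F_p$. Therefore
$$D_H^p=D_H\qquad\text{and}\qquad D_H-D\in\mathfrak u.$$

On $A/J\oplus J/J^2$ we now have $D_H=D+\operatorname{ad}b$ for some $b\in B$. Define $\nabla y=Dy+by$ on this space. For $x$ in the image $\bar B$ of $B$ in $A/J$,
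$$\nabla(xy)=\nabla(x)y+xD(y),\qquad\nabla(yx)=D_H(y)x+y\nabla(x).$$
These identities also hold for $\nabla^{p^n}$, which is semisimple for large $n$. Some eigenvector $u\in\bar B$ of $\nabla^{p^n}$ is a unit. Evaluating both identities at $uy=(uyu^{-1})u$ gives $D_H(uyu^{-1})=uD(y)u^{-1}$. After an inner automorphism, $\delta=D_H-D$ is therefore small.

Let $\mathfrak s_j$ consist of the derivations in $\mathfrak d$ mapping each $J^i$ into $J^{i+j}$. If $\delta\in\mathfrak s_j$ with $j\ge1$, Jacobson's formula gives
$$\delta=(D+\delta)^p-D^p\equiv(\operatorname{ad}D)^{p-1}\delta=[D,y]\pmod{\mathfrak s_{j+1}}$$
for some $y\in\mathfrak s_j$. Since $J^3=0$ in $A$, the map $1+y+y^2/2$ is an admissible graded automorphism. It conjugates $D_H$ into $D+\mathfrak s_{j+1}$. After two steps $D_H=D$, and the elements of $H$ are eigenvectors of $D$. ∎

A derivation $\delta\in\mathfrak d$ defines a cocycle $z\colon G\to B$, $z(g)=\delta(g)g^{-1}$, for the conjugation action. Let $X\subseteq K$ be a $G$-invariant union of cosets of $E$. Projecting $z$ to the span of $X$ gives a cocycle $z_X$, and hence a derivation $\delta_X\in\mathfrak d$. The latter is small if $z_X(G)\subseteq J$ and $z_X(E)\subseteq J^2$.

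The operator $D$ commutes with $\delta_{K_1}$ and with all $G$-diagonal operators. So the second hypothesis of Lemma 3.2 follows from
$$(D'-D'_G)_{K\setminus K_1}\in\mathfrak u\quad\text{for all $H$-diagonal }D'.\tag{3.3}$$

**Lemma 3.3.** *The hypotheses of Lemma 3.2 hold if $C\le K_1$.*

*Proof.* By (3.1), we have $C_H\le K_H$. By (3.2), there is a unit $m$ such that each $e\in E$ satisfies $(e-1)m\equiv m\zeta$ modulo $J^2$ for some $\zeta\in\Delta(FE_H)FC_H$. Let $D'$ be $H$-diagonal. It preserves this last space, and both $e$ and $\zeta$ have trivial degree. Applying $D'$ gives
$$D'(e)-(be-eb)\in FC+FJ^2,\qquad b=D'(m)m^{-1}.$$
Project $b$ to the span of $X=K\setminus K_1$ and apply a $k$-linear retraction $F\to k$. This shows that, after subtracting a coboundary, the cocycle $z_X$ of $D'-D'_G$ maps $E$ into $J^2$.

Modulo $J^2$, the values of $z_X$ are then fixed by $E$. For $g\notin C$, some element of $E$ acts on $kEg$ as multiplication by a non-trivial element of $E$. Thus $z_X(G)\subseteq J$ by (1.1), proving (3.3).

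Interchange $G$ and $H$ in the first computation. Since $D$ kills $FC$, it shows that, for $e\in E_H$, the element $D(e)$ is an additive commutator modulo $J^2$. Hence $D(e)\in I^2$. ∎

**Lemma 3.4.** *The hypotheses of Lemma 3.2 hold if $K\le C$ and $K_1$ contains all thin elements of $K$.*

*Proof.* By (3.1), we have $K_H\le C_H$, so $E_H$ is central in $B$. Lemma 1.3 and $Z(K)\le K_1$ give $D(E_H)\subseteq J^2$.

Let $g\in K$ be not thin, as witnessed by commuting elements $d\in R(K)$ and $x\in K$. Let $X$ be the union of the $G$-conjugates of $gE$. We show that $\delta_X\in\mathfrak u$ for every derivation $\delta\in\mathfrak d$, which proves (3.3).

Let $U$ be the stabilizer of $gE$ in $G$, and let $z_0$ be the component of $z|_U$ in $kEg$. An element $y\in U\cap K$ acts there as multiplication by some $1+t_y\in E$. Commuting elements $y,y'\in U\cap K$ satisfy
$$t_yz_0(y')=t_{y'}z_0(y).$$
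The linear parts of $t_d$ and $t_x$ are independent. In the truncated polynomial ring, the identity for $d$ and $x$ therefore forces $z_0(d)\equiv ct_dg$ modulo $J^2$ for some $c\in k$.

Subtract a coboundary so that $z_0(d)\in J^2$. The identity for $d$ and $y$, together with (1.1), gives $z_0(y)\in J^2$ for all $y\in R(K)E$. This subgroup is normal in $U$. Hence the values of $z_0$ are fixed by $d$ modulo $J^2$, and so lie in $J$.

By Shapiro's lemma, $z_X$ is cohomologous to a cocycle with values in $J$. As $E$ acts trivially on $B$, the restriction $z_X|_E$ is $G$-equivariant and is unaffected by coboundaries. Thus $z_X(E)\subseteq J^2$ as well. ∎

*Proof of Theorem 3.1.* Start with $K=G$. Lemmas 3.2 and 3.3 let us descend along a chief series to $K=C$. Lemmas 3.2 and 3.4 let us continue as long as the thin elements generate a proper subgroup of $K$. ∎

## 4. Central decompositions

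No group algebras appear in this section.

### 4.1. Groups generated by thin elements

**Proposition 4.1.** *A $p$-central group $K$ generated by thin elements is a product $P_1\cdots P_nK_0$ of subgroups which centralize one another, where $K_0$ has class at most $2$ and each $P_i$ is $2$-generated with cyclic commutator subgroup.*

*Proof.* We use induction on $|K|$. Put $E=\Omega_1(K)$, and let $m$ be minimal with $\gamma_2(K)\le\Omega_m(K)$. We may assume $m\ge2$. Choose thin $a,b$ with $[a,b]\notin\Omega_{m-1}(K)$, and put $q=p^{m-1}$.

By Lemma 1.2, all $q$-th powers lie in $R(K)$, and $x\mapsto[a^q,x]=[a,x^q]$ is a homomorphism $K\to E$ which is non-trivial on $b$. Since $a$ is thin, its image has order $p$. Thus $K=\langle b\rangle C_K(a^q)$. Since $b$ is thin, every commutator $[b,x]$ that lies in $E$ therefore lies in $\langle[b,a^q]\rangle$.

Put $C_i=\{x\in K\mid[b,x]\in\Omega_i(K)\}$. The map
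$$x\longmapsto[b,x]^{p^{i-1}}=[b,x^{p^{i-1}}]$$
embeds $C_i/C_{i-1}$ in $\langle[b,a^q]\rangle$. So $b$ has at most $p^m$ conjugates. As $[b,a^q]\ne1$, the group $\langle a\rangle$ permutes them transitively. Symmetrically, $\langle b\rangle$ is transitive on the conjugates of $a$. For $P=\langle a,b\rangle$ we obtain
$$K=\langle a\rangle C_K(b)=\langle a\rangle\langle b\rangle C_K(P).$$

In $P/\Phi(\gamma_2(P))\gamma_4(P)$ all $p$-th powers are central. The images of $a$ and $b$ thus have at most $p$ conjugates each, so the center has index at most $p^2$. Consequently $\gamma_3(P)\le\Phi(\gamma_2(P))$, and $\gamma_2(P)=\langle[a,b]\rangle$.

If $g_1g_0$ is thin in $K$, with $g_1\in P$ and $g_0\in C_K(P)$, then $g_0$ is thin in $C_K(P)$. These elements and $Z(P)$ generate $C_K(P)$, so induction applies to it. ∎

### 4.2. Split factors

Fix a finite $p$-group $Q$ and a finite $\mathbb Z_pQ$-module $Y$. An *extension* is a finite $p$-group $G$ with an epimorphism onto $Q$, with kernel $K$, and a $G$-equivariant embedding $Y\le K$ such that $\gamma_2(K)\le Y$. In particular $Y\le Z(K)$. Isomorphisms of extensions induce the identity on $Q$ and $Y$.

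Let $L(G)$ be the $G/Y$-module $K$ with Baer's addition $x+y=xy[y,x]^{1/2}$. Let $N(G)$ be the $Q$-module $K/Y$, with its $Y$-valued commutator form. The *product* of two extensions is
$$G_1\circ G_2=(G_1\times_QG_2)/\{(y,y^{-1})\mid y\in Y\}.$$
For $\epsilon\in\mathbb Z_p^\times$, let $G^\epsilon$ be $G$ with the embedding of $Y$ precomposed with $y\mapsto y^{1/\epsilon}$. This multiplies the form by $\epsilon$.

A $Q$-module $S$ with an equivariant alternating form $S\times S\to Y$ defines a *split* extension $\mathbf S=K\rtimes Q$, with $L(\mathbf S)=Y\oplus S$. Write $G\approx H$ if $G\circ\mathbf S\cong H\circ\mathbf T$ for some split $\mathbf S$ and $\mathbf T$. This equivalence relation is compatible with products.

Split factors can be recognized as follows. Suppose that $G_0\le G$ contains $Y$ and maps onto $Q$, and that $S$ is a $G_0$-submodule of $L(G)$. Then
$$L(G)=L(G_0)\oplus S\ \Longrightarrow\ G\cong G_0\circ\mathbf S.\tag{4.1}$$
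Indeed, $[G_0\cap K,S]\le Y\cap S=1$, so $G_0$ acts on $YS$ through $Q$.

**Lemma 4.2.** *If $G\approx H$, then $G\cong G_0\circ\mathbf S$ and $H\cong G_0\circ\mathbf T$ for some extension $G_0$ and split extensions $\mathbf S,\mathbf T$.*

*Proof.* By (4.1) and coprime action, split factors correspond to automorphisms $\iota$ of the extension with $\iota^2=1$. Here $G_0=C_G(\iota)$, and $S$ is the $(-1)$-eigenspace of $\iota$ on $L(G)$. We can thus write $G=G_0\circ\mathbf S$ with $|\operatorname{Aut}(G_0)|$ odd. It suffices to show that such a $G_0$ is unique up to isomorphism.

Let $\mathfrak P$ be a Sylow $2$-subgroup of the centralizer of $\iota$ in $\operatorname{Aut}(G)$. Then $G_0=C_G(\mathfrak P)$ and $S=[L(G),\mathfrak P]$. So the normalizer of $\mathfrak P$ centralizes $\iota$, and $\mathfrak P$ is a Sylow $2$-subgroup of $\operatorname{Aut}(G)$. Uniqueness follows from Sylow's theorem. ∎

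**Lemma 4.3.** *If $\epsilon_1+\dots+\epsilon_n=1$, then $G^{\epsilon_1}\circ\dots\circ G^{\epsilon_n}\approx G$.*

*Proof.* Apply (4.1) to the diagonal copy of $G$, taking for $S$ the image of $L(G)\otimes\{t\in\mathbb Z_p^n\mid\sum\epsilon_it_i=0\}$. ∎

A *pair* $\mathcal P=(X,L)$ consists of a finite $p$-group $X$ mapping onto $Q$ with abelian kernel $N$, and a finite $\mathbb Z_pX$-module $L\supseteq Y$ with $[L,N]\le Y$. Then $\operatorname{Hyp}\mathcal P=L\rtimes X$ is an extension. A *morphism* $(X,L)\to(X',L')$ consists of a homomorphism $\beta\colon X\to X'$ over $Q$ and an $X$-linear map $\alpha\colon L'\to L$ fixing $Y$ pointwise.

Put $\mathcal P(G)=(G/Y,L(G))$. Then $\mathcal P(G_1\circ G_2)$ is the categorical product of $\mathcal P(G_1)$ and $\mathcal P(G_2)$, and $\alpha=-1$ gives $\mathcal P(G)\cong\mathcal P(G^{-1})$. The diagonal embedding of $G/Y$ and the embedding $x\mapsto(x^{1/2},x^{-1/2})$ of $L(G)$ show that
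$$G\circ G^{-1}\cong\operatorname{Hyp}\mathcal P(G).\tag{4.2}$$

**Lemma 4.4.** *If there is a morphism $\mathcal P(G)\to\mathcal P'$, then $G\circ\operatorname{Hyp}\mathcal P'\approx G$.*

*Proof.* Write the morphism as $(\beta,\alpha)\colon(X,L)\to(X',L')$, and let $N'$ be the kernel of $X'\to Q$. Embed $L\rtimes X$ in
$$\operatorname{Hyp}\mathcal P(G)\circ\operatorname{Hyp}\mathcal P'=(L\oplus_YL')\rtimes(X\times_QX')$$
using the graph of $\beta$. The elements $x-\alpha(x)$ with $x\in L'$, together with $1\times N'$, span an invariant complement as in (4.1). So this product is equivalent under $\approx$ to $\operatorname{Hyp}\mathcal P(G)$. It remains to note that $G\approx G\circ\operatorname{Hyp}\mathcal P(G)$, by Lemma 4.3 and (4.2). ∎

## 5. Extensions with kernel of class two

A *marking* of an extension $G$ is an elementary abelian normal subgroup $E$ with $\Omega_1(Y)\le E\le Z(K)$. An *equivalence* from $H$ to $G$ is an isomorphism of $Q$-graded algebras
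$$\varphi\colon kH/J^2\longrightarrow kG/J^2$$
which maps $J$ onto $J$ and fixes $Y$ pointwise. By dimension, the kernels have equal orders, and so do the markings.

The identity component of $\varphi$ induces an isomorphism of $kQ$-modules $\ell(\varphi)\colon k\otimes N(H)\to k\otimes N(G)$, called its *linear part*. Put
$$V(G)=K/YE\,\Phi(K)[K,G].$$
We call $\varphi$ *rational* if the induced map $k\otimes V(H)\to k\otimes V(G)$ is defined over $\mathbb F_p$.

Products are marked by the product of the markings. Equivalences $H_i\to G_i$ induce an equivalence $H_1\circ H_2\to G_1\circ G_2$: tensor the components of equal degree, identify the two copies of $Y$, and factor out $J^2$. Its linear part is the direct sum of the two linear parts.

**Theorem 5.1.** *Let $G$ and $H$ be extensions with $p$-central kernels, each marked by $\Omega_1$ of its kernel. If there is a rational equivalence from $H$ to $G$, then $G\cong H$.*

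We first prove $G\approx H$ and then compare the split factors.

### 5.1. Modules of rank one

Let $\varphi$ be an equivalence from $H$ to $G$. Choose units $\epsilon_1,\dots,\epsilon_n$ and a decomposition $\mathbb Z_p^n=\mathcal L^+\oplus\mathcal L^-$ into summands which are totally isotropic for $\sum\epsilon_it_i^2$. Put
$$G^*=G^{\epsilon_1}\circ\dots\circ G^{\epsilon_n},$$
with kernel $K^*$, and define $H^*$ and $\varphi^*$ accordingly. The group $\Gamma=H^*\circ(G^*)^{-1}$ acts on $M=kK^*/J^2$ by
$$(h,g)\cdot m=\varphi^*(h)mg^{-1}.$$
Let $\Lambda\le\Gamma$ be the preimage of $(N(H)\otimes\mathcal L^+)\oplus(N(G)\otimes\mathcal L^-)$. It is abelian and normal. Let $E_\Lambda$ be its intersection with the marking of $\Gamma$.

**Lemma 5.2.** *The module $M$ is free of rank one over $k\Lambda/\Delta(kE_\Lambda)^2k\Lambda$, with generator $1$. Define $u_\gamma\in U(\Lambda,E_\Lambda)$ by $\gamma\cdot1=u_\gamma\cdot1$. Then*
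$$\Theta=\{\gamma\in\Gamma\mid r(u_\gamma)=1\}$$
*is a complement to $\Lambda$ in $\Gamma$.*

*Proof.* The elements of $E_\Lambda$ act by multiplication by elements of $1+J$, so $M$ is a module over the stated algebra. Modulo $\Delta(kY)$, the map $a\mapsto a\cdot1$ is a homomorphism of commutative local algebras. Its linear part is surjective, because $\ell(\varphi^*)=\ell(\varphi)\otimes1$. Thus $1$ generates $M$. The dimensions agree, since $\Lambda$ and $E_\Lambda$ have the same orders as $K^*$ and its marking.

The map $\gamma\mapsto u_\gamma$ is a cocycle restricting to the identity on $\Lambda$. By Lemma 1.5(1), so is $\gamma\mapsto r(u_\gamma)$. The kernel of such a $\Lambda$-valued cocycle is a complement. ∎

In the next two lemmas take
$$(\epsilon_1,\epsilon_2)=(1,-1),\qquad\mathcal L^+=\mathbb Z_p(1,-1),\qquad\mathcal L^-=\mathbb Z_p(1,1).$$
By (4.2), we then have $H^*=L(H)\rtimes H/Y$, $G^*=L(G)\rtimes G/Y$ and $\Lambda=L(H)\times N(G)$.

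**Lemma 5.3.** *There is a morphism $\mathcal P(H)\to\mathcal P(G)$.*

*Proof.* Let $\sigma$ interchange the two factors in both $H^*$ and $G^*$. It acts compatibly on $\Gamma$ and $M$, fixes $1\in M$, and normalizes $\Lambda$. By Lemma 1.5(1), it normalizes $\Theta$. It inverts the abelian group $L(H)L(G)$, and its fixed subgroup in $\Gamma$ is $H/Y\times_QG/Y$.

By coprime action, $C_\Theta(\sigma)$ complements $N(G)$ in this fixed subgroup. So it is the graph of a homomorphism $\beta\colon H/Y\to G/Y$ over $Q$. Similarly, $[\Theta,\sigma]$ is a $\Theta$-invariant complement to $L(H)$ in $L(H)L(G)$. Projection along it gives an $H/Y$-linear map $L(G)\to L(H)$ which inverts $Y$. Take its negative for $\alpha$. ∎

**Lemma 5.4.** *Suppose $H=H_1\circ\mathbf T$ and $G=G_1\circ\mathbf S$, where $p^m$ annihilates $S$ and $T$ and $m\ge2$. Put $\hat S=S/\Omega_{m-1}(S)[S,Q]$, and define $\hat T$ likewise. If $\varphi$ is rational, there are $Q$-homomorphisms $\xi\colon T\to S$ and $\xi'\colon S\to T$ satisfying*
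$$[\xi x,y]=[x,\xi'y]\qquad(x\in T,\ y\in S),\tag{5.1}$$
*such that the induced maps $T\to\hat S$ and $S\to\hat T$ are given by the corresponding blocks of $\ell(\varphi)$ and $\ell(\varphi)^{-1}$.*

*Proof.* Let $\pi\colon\Lambda\to\Pi=T\oplus S$ be given by the orthogonal projections. The group $\Gamma$ acts on $\Pi$ through $Q$. Hence $\gamma\mapsto r(\pi u_\gamma)$ is an equivariant homomorphism on the kernel of $\Gamma\to Q$.

Regard $x\in T$ as an element of $N(H)\le H^*$, and $y\in S$ as an element of $L(G)\le G^*$. Let $-\xi x$ be the $S$-component of $r(\pi u_x)$, and let $-\xi'y$ be the $T$-component of $r(\pi u_y)$.

The elements $x$ and $y$ commute in $\Gamma$, so $x(u_y)/u_y=y(u_x)/u_x$. Conjugation by $x$ multiplies $(l,n)\in L(H)\times N(G)$ by $[x,l]\in Y$. Conjugation by $y$ multiplies it by $[n,y]\in Y$. Thus (5.1) follows from Lemma 1.5(3).

Modulo $Y$, the linear part of $u_x$ is $-\ell(\varphi)x\in k\otimes N(G)$, and that of $u_y$ is $-\ell(\varphi)^{-1}y\in k\otimes N(H)$. Since $m\ge2$, the groups $\hat S$ and $\hat T$ are quotients of $V(G)$ and $V(H)$. The last assertion therefore follows from rationality and Lemma 1.5(2). ∎

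**Proposition 5.5.** *If there is an equivalence from $H$ to $G$, then $G\approx H$.*

*Proof.* Now take $n=4$ and all $\epsilon_i=1/4$. This form is hyperbolic over $\mathbb Z_p$. By Lemma 4.3, we have $G^*\approx G$ and $H^*\approx H$. Lemma 5.3, applied to $\varphi^*$ and its inverse, gives morphisms between $\mathcal P(G^*)$ and $\mathcal P(H^*)$ in both directions. In particular, there are morphisms
$$\mathcal P(G^*)\longrightarrow\mathcal P(\Gamma)\longrightarrow(\Gamma/\Lambda,\Lambda),$$
the second consisting of projection and inclusion.

By Lemma 5.2, we have $\Gamma\cong\operatorname{Hyp}(\Gamma/\Lambda,\Lambda)$. Two applications of Lemma 4.4 now give
$$H^*\approx H^*\circ\operatorname{Hyp}\mathcal P(G^*)\cong H^*\circ(G^*)^{-1}\circ G^*=\Gamma\circ G^*\approx G^*.\qquad∎$$

### 5.2. Comparison of the split factors

We use Witt cancellation: non-degenerate hermitian forms on finitely generated projective modules over a finite ring with involution, in which $2$ is invertible, can be cancelled from orthogonal sums [QSS79, Section 3].

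*Proof of Theorem 5.1.* By Proposition 5.5 and Lemma 4.2, we may write
$$G=G_0\circ\mathbf S,\qquad H=G_0\circ\mathbf T.$$
Choose these decompositions with $|G_0|$ maximal. They respect the markings if each factor is marked by $\Omega_1$ of its kernel. Let $p^m$ be the exponent of $S\oplus T$.

If $m\le1$, both forms vanish because the kernels are $p$-central. Since $k\otimes N(H)\cong k\otimes N(G)$, the Krull–Schmidt and Noether–Deuring theorems give $T\cong S$, and we are done. Suppose that $m\ge2$. We shall contradict the maximality of $|G_0|$.

Let $\varphi$ be the given equivalence, and put $V=V(G_0)\oplus V(\mathbf T)\oplus V(\mathbf S)$. Consider $\operatorname{End}(V)\times\operatorname{End}(V)^{\mathrm{op}}$ with the involution exchanging the factors. The three projections, placed in both components, give self-adjoint idempotents $e_0,e_T,e_S$. The maps induced by $\ell(\varphi)$ and its inverse, extended by zero, give an element $w$ with
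$$w^*w=e_0+e_T,\qquad ww^*=e_0+e_S.$$
Let $\mathcal A$ be the subring generated by $e_0,e_T,e_S,w,w^*$. Apply Witt cancellation to the modules $e_0\mathcal A$, $e_T\mathcal A$ and $e_S\mathcal A$, with the form $(a,b)\mapsto a^*b$. It yields $v\in e_S\mathcal Ae_T$ with
$$v^*v=e_T,\qquad vv^*=e_S.\tag{5.2}$$

We next express $v$ in terms of equivalences. Consider all products of $G_0$ with copies of $\mathbf S$ and $\mathbf T$. To each rational equivalence $\psi$ between two of them, attach the pair of maps induced on $V(-)$ by $\ell(\psi)$ and $\ell(\psi)^{-1}$. The $\mathbb F_p$-linear combinations of these pairs are closed under composition. They include the projection onto each factor, because each split factor has the automorphism $-1$. They also include the result of applying $\varphi^{\pm1}$ to $G_0$ and one split factor, with the identity on the other factors.

Starting with sufficiently many copies of $\mathbf S$ and $\mathbf T$, we can therefore realize every word in $e_S\mathcal Ae_T$, using a further copy whenever a projection onto $G_0$ precedes $w$ or $w^*$. Thus $v$ is an $\mathbb F_p$-linear combination of pairs of blocks of the kind considered in Lemma 5.4.

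Take the corresponding integer combination of the maps supplied by that lemma. We obtain $\xi\colon T\to S$ and $\xi'\colon S\to T$ satisfying (5.1). By (5.2), they induce mutually inverse maps between $\hat T$ and $\hat S$. These groups are non-zero by the choice of $m$.

The endomorphisms $\xi'\xi$ and $\xi\xi'$ are self-adjoint. Let $T_1$ and $S_1$ be the Fitting components on which they are unipotent. The Fitting projections are polynomials in these endomorphisms, so $T_1$ and $S_1$ are orthogonal direct summands. They are non-zero, and $\xi$ maps $T_1$ isomorphically onto $S_1$.

On $T_1$, the map $\xi'\xi$ has $p$-power order, so one of its powers is an inverse square root of it. By (5.1), the map $\xi(\xi'\xi)^{-1/2}\colon T_1\to S_1$ is an equivariant isometry. Hence $G_0\circ\mathbf S_1$ is a larger common factor, a contradiction. ∎

## 6. The reduction theorem and applications

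### 6.1. Proof of the main theorems

To apply Theorem 5.1, we still have to identify the commutator subgroups of the two kernels.

**Lemma 6.1.** *In Theorem 3.1, suppose that $K$ has class at most $2$. Then so does $K_H$, and $\gamma_2(K_H)=\gamma_2(K)$ inside $kK/J^2$.*

*Proof.* Both groups are $p$-central, and $kK/J^3=kK_H/J^3$. By Lemma 1.3, the augmentation ideals of their centers generate the same ideal. So $k[K_H/Z(K_H)]\cong k[K/Z(K)]$ is commutative.

Put $Z=Z(K)$ and let $x,y\in K_H$. By Lemma 1.3, the image $v$ of $[x,y]$ in $kK/J^2$ comes from $kZ$. Choose lifts $\tilde x,\tilde y\in WK$ and $\tilde v\in WZ$. In the notation of Section 1.3 with $L=Z$, the element $\tilde v^{-1}[\tilde x,\tilde y]$ is a product of elements $1+ja$ with $j\in\mathcal J$ and $a\in WK$.

The projection $\lambda\colon W[1/p]K\to W[1/p]Z$ is $WZ$-linear and kills additive commutators. Therefore $\lambda\circ\log$ is a homomorphism on $1+\operatorname{rad}(WK)$; see [Oli88, Chapter 2]. It kills $[\tilde x,\tilde y]$, and it maps each $1+ja$ into $jWZ$ by Lemma 1.4. Thus $\log\tilde v\in\mathfrak a$.

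By Lemma 1.4, we can change the lift so that $\log\tilde v=0$. Its values under all characters of $Z$ are then $p$-power roots of unity, so $\tilde v$ has finite order and augmentation $1$. By the Berman–Higman theorem over $W$, every such unit of $WZ$ lies in $Z$ [Seh78, Chapter II]. Finally, $v$ is trivial in $k[K/\gamma_2(K)]/J^2$, so $v\in\gamma_2(K)$. The reverse inclusion follows by symmetry. ∎

*Proof of Theorem B.* Let $K$ and the admissible automorphism $\sigma$ be given by Theorem 3.1. If $K$ has class at least $3$, then so does one of the $P_i$ in Proposition 4.1, and this subgroup has the required properties.

Suppose that $K$ has class at most $2$, and put $Q=G/K$ and $Y=\gamma_2(K)$. Use Lemma 6.1 to identify $Y$ with $\gamma_2(K_H)$. Homogeneous units of equal degree act in the same way on $Y$, since $Y$ is central in $kK/J^2$. So $G$ and $H$ are extensions for the same data $Q$ and $Y$, and $\sigma$ induces an equivalence from $H$ to $G$.

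This equivalence is rational. To see this, put $\mathfrak k=\Delta(kK)kG$ and $\Delta=\Delta(kG)$. The isomorphism
$$\mathfrak k/(\Delta\mathfrak k+\mathfrak k\Delta+J)\cong k\otimes V(G)$$
is defined over $\mathbb F_p$. Since $\sigma$ is inner modulo $J$, it acts trivially on this quotient. For $x$ in the kernel of $H\to Q$, the class of $\sigma(x)-1$ is thus the class of $x-1\in\mathbb F_pG$.

Theorem 5.1 now gives $G\cong H$, contrary to the hypothesis. ∎

Theorem A follows at once.

### 6.2. Applications

**Corollary 6.2.** *For odd $p$, a finite $p$-group $G$ is determined by $\mathbb F_pG$ in each of the following cases.*

1. *Some elementary abelian normal subgroup of $G$ has centralizer of class at most $2$.*
2. *One has $\gamma_3(G)\cap\mho_1(\gamma_2(G))=1$.*
3. *The exponent of $G$ divides $p^2$, or that of $G/Z(G)$ divides $p$.*
4. *The order of $G$ is at most $p^6$.*

*Proof.* For (1), choose $E$ in Theorem B to contain the given subgroup.

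For the other cases, suppose that $P$ exists. Since $\gamma_2(P)$ is cyclic, we have $1\ne\gamma_3(P)\le\mho_1(\gamma_2(P))$. This excludes (2).

The group $P$ is $p$-central, so $\Omega_2(P)$ lies in its second center. As $P$ has class at least $3$, the quotient $P/\Omega_2(P)$ is not cyclic and $P/\Omega_1(P)$ is not abelian. By Lemma 1.2, it follows that $P$ has exponent at least $p^3$ and a non-central $p$-th power. This excludes (3).

The same lemma gives $|\Omega_i(P):\Omega_{i-1}(P)|\ge p^2$ for $i\le3$. In case (4), therefore, $G=P$ and all three indices equal $p^2$. Then $|G:\mho_1(G)|=p^2$, so $G$ is metacyclic [Hup67, III.11.4]. Metacyclic $p$-groups are determined by their group algebras over $\mathbb F_p$ [Bag88, San96]. ∎

Case (1) contains every regular wreath product $N\wr Q$ in which $N\ne1$ has class at most $2$ and $Q$ is an arbitrary finite $p$-group. Case (2) contains the groups of class $2$ and those whose commutator subgroup has exponent $p$. The class of groups in Theorem A is also closed under subgroups and direct products, since a cyclic $p$-subgroup of a direct product embeds in one of the factors.

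**Remark 6.3.** For odd $p$, the argument stops only when some $P_i$ in Proposition 4.1 has class at least $3$. The subgroup $\gamma_2(K)$ is then not central in $K$, and the abelian subgroup $\Lambda$ of Lemma 5.2 is not available. We do not know whether such a factor can give rise to a counterexample, as $2$-generated groups of class $3$ with cyclic commutator subgroup do for $p=2$.
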